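# Failure of the maximum modulus principle for power-law solids and fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in dimension $d\ge3$ the symmetric $p$-Laplace system and the $p$-Stokes system admit a maximum modulus estimate only if $p=2$. For $p<d$, $p\neq2$, a weak solution with continuous boundary values can be unbounded near every boundary point.

## 1. Introduction

This paper is concerned with pointwise bounds for weak solutions of the Dirichlet problem
$$-\operatorname{div}S(Du)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{1.1}$$
and of its incompressible counterpart
$$-\operatorname{div}S(Du)+\nabla\pi=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.2}$$
Here $\Omega\subset\mathbb R^d$ is a bounded domain, $Du=\frac12(\nabla u+\nabla u^\top)$, and
$$S(P)=S_\delta(P)=(\delta+|P|)^{p-2}P,\qquad 1<p<\infty,\quad\delta\ge0 .$$
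Problem (1.1) describes a power-law solid and (1.2) the slow flow of a generalized Newtonian fluid, cf. [8]. We ask whether the size of $u$ is controlled by its size on the boundary:
$$\|u\|_{L^\infty(\Omega)}\le c\,\|g\|_{L^\infty(\partial\Omega)} . \tag{1.3}$$

The answer is positive in the two neighbouring situations. For $p=2$ the systems are linear, and (1.3) is the classical maximum modulus theorem [7, 12, 15], which for $d=3$ extends to Lipschitz domains [4, 18]. If $Du$ is replaced by $\nabla u$ in (1.1), then (1.3) holds with $c=1$ for every $p$, by the convex hull property [2].

Less is known for other nonlinear systems. For quadratic growth and $d\le4$, Campanato [3] proved a bound which also contains a Morrey norm of the gradient of the datum. Šverák and Yan [19] designed convex integrands whose minimizers are unbounded at an interior point when $d\ge5$. For $d=3$ such singularities cannot occur in (1.1) or (1.2), since the interior second-order estimates (cf. [5, 8]) imply local Hölder continuity. To our knowledge, the validity of (1.3) for these two systems was undecided for every $p\ne2$. We prove the following.

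**Theorem 1.4.** *Let $d\ge3$, $p\in(1,\infty)\setminus\{2\}$, $\delta\ge0$, and let $\Omega\subset\mathbb R^d$ be a bounded $C^1$ domain. The following holds for (1.1) and, with data of zero flux, for (1.2).*

*(i) There are data $g_k$, restrictions of smooth fields, such that $\|g_k\|_{L^\infty(\partial\Omega)}\to0$ while the solutions satisfy $\|u_k\|_{L^\infty(\Omega)}\to\infty$.*

*(ii) Let $p<d$. For all $g$ in a residual subset of $C(\partial\Omega)\cap W^{1-1/p,p}(\partial\Omega)$, the weak solution $u\in W^{1,p}(\Omega)$ is unbounded in every neighbourhood of every boundary point.*

This settles the question for all exponents when $d\ge3$.

**Corollary 1.5.** *Let $d\ge3$ and let $\Omega$ be bounded and smooth. For either system, (1.3) holds if and only if $p=2$. All weak solutions with continuous boundary values are bounded if and only if $p=2$ or $p\ge d$.*

Theorem 1.4 follows from an approximation property of the half-space $\mathbb H=\{x_d>0\}$. A uniformly small boundary datum can imitate any smooth, compactly supported tangential one.

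**Theorem 1.6.** *Let $d\ge3$, $p\ne2$ and $\delta=0$. Let $u$ be the finite energy solution of (1.1) or (1.2) in $\mathbb H$ with datum $h\in C_c^\infty(\partial\mathbb H)$, where $h_d=0$. Then there are data $g_k\in C_c^\infty(\partial\mathbb H)$ with $\|g_k\|_\infty\to0$ whose solutions converge to $u$ in $W^{1,p}_{\rm loc}(\mathbb H)$.*

The proof superposes periodic boundary layers of widely separated frequencies. This scheme, and the basic solution in Section 2.4, come from Wolff's counterexample to the Fatou theorem for $p$-harmonic functions [20], extended to $p<2$ by Lewis [13]. For boundary layers in homogenization we refer to [6, 10]. In Wolff's scalar layers the limit at infinity differs from the mean of the boundary values, but stays within their range. The new point here is that, for the symmetric gradient, the limit can lie *outside the convex hull* of the boundary values. Our layers are perturbations of antiplane shears, so the argument needs $d\geq3$. The planar case remains open.

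## 2. Preliminaries

### 2.1. Notation

We write $x=(x',x_d)$, and likewise for vectors. Constants $c$ may change from line to line, and $f\sim g$ means $c^{-1}f\le g\le cf$. The dot denotes the bilinear product of vectors or matrices, also for complex entries. We fix $\theta\in C^\infty(\mathbb R)$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$.

Both systems are treated together. A field is *admissible* for (1.2) if it is solenoidal. For (1.1) every field is admissible, and all pressures and divergence equations below are to be omitted. If $a$ takes values in $\mathbb R^{d-1}$, then
$$\operatorname{Curl}a:=(\partial_da,\,-\operatorname{div}'a)$$
is solenoidal.

Let $\Phi_\delta(P)=\int_0^{|P|}(\delta+s)^{p-2}s\,ds$ and
$$\Phi_\delta(P\,|\,Q)=\Phi_\delta(P)-\Phi_\delta(Q)-S_\delta(Q)\cdot(P-Q)\ge0 .$$
Weak solutions are the minimizers of $\int\Phi_\delta(Du)$ among admissible fields with the given trace.

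**Until Section 3.4 we assume $\delta=0$, $p\ne2$ and $d\ge3$.** Then $S$ is odd, homogeneous of degree $p-1$, and smooth away from $0$. We use the standard equivalences
$$(S(P)-S(Q))\cdot(P-Q)\sim\Phi_0(P\,|\,Q)\sim|S(P)-S(Q)|\,|P-Q|\sim(|P|+|Q|)^{p-2}|P-Q|^2. \tag{2.1}$$

### 2.2. Weak solutions in the half-space

Let $X_0$ be the space of admissible $\varphi\in W^{1,p}_{\rm loc}(\overline{\mathbb H})$ with zero trace and $\nabla\varphi\in L^p(\mathbb H)$. The admissible fields in $C_c^\infty(\mathbb H)$ are dense in $X_0$, cf. [9]. The inequalities of Hardy and Korn give
$$\|\varphi/x_d\|_p+\|\nabla\varphi\|_p\le c\,\|D\varphi\|_p\qquad\text{for }\varphi\in X_0. \tag{2.2}$$

Put $\omega(x')=\exp(-\sqrt{1+|x'|^2})$. Let $\mathcal D$ consist of the admissible $G\in C^\infty(\overline{\mathbb H})$ which vanish for large $x_d$ and satisfy $|\nabla^kG|\le c_k\,\omega$ for all $k\ge0$. For $G\in\mathcal D$ we denote by $u[G]$ the unique weak solution in $G+X_0$.

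**Lemma 2.3.** *Let $\tilde u\in G+X_0$ satisfy $|\int_{\mathbb H}S(D\tilde u)\cdot D\varphi|\le\rho\|\nabla\varphi\|_p$ for all $\varphi\in X_0$. Then*
$$\|\nabla(u[G]-\tilde u)\|_p\le\begin{cases}c\,\rho^{1/(p-1)}&\text{if }p>2,\\ c\,\rho\,\|D\tilde u\|_p^{2-p}&\text{if }p<2.\end{cases}$$

*Proof.* Test with $\varphi=u[G]-\tilde u$ and use (2.1) and (2.2). For $p<2$ use also Hölder's inequality and $\|Du[G]\|_p\le\|D\tilde u\|_p$. ∎

The next lemma is a translation argument in the spirit of Savaré [17].

**Lemma 2.4.** *Let $u=u[G]$, extend $u-G$ by zero, and put $u^\ell=G+(u-G)(\cdot-\ell e_d)$ for $0<\ell\le1$. Then $u^\ell-u\to0$ in $X_0$ as $\ell\to0$. If $p<2$, then $\|S(Du^\ell)-S(Du)\|_{p'}^{p'}\le c(G)\,\ell$.*

*Proof.* The first claim is the continuity of translations in $L^p$. Since $\|DG(\cdot+\ell e_d)-DG\|_p\le c\ell$, we have
$$\int_{\mathbb H}|Du^\ell|^p=\int_{\{0<x_d<\ell\}}|DG|^p+\int_{\mathbb H}|Du+DG(\cdot+\ell e_d)-DG|^p\le\int_{\mathbb H}|Du|^p+c\ell .$$
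The equation for $u$ then gives $\int\Phi_0(Du^\ell\,|\,Du)\le c\ell$. For $p<2$, (2.1) implies $|S(P)-S(Q)|^{p'}\le c\,\Phi_0(P\,|\,Q)$. ∎

**Remark 2.5.** A solenoidal $G\in\mathcal D$ equals $\operatorname{Curl}a$ with $a=-\int_{x_d}^\infty G'$. We shall modify fields in $\mathcal D$ in two ways.

(i) Without changing its trace, we may assume that $G$ is affine in $x_d$ for $x_d\le1$. For (1.1) replace $G$ by $\theta(x_d-1)G(x',0)$. For (1.2) replace it by $\operatorname{Curl}\big[\theta(x_d-1)(a(x',0)+x_dG'(x',0))\big]$.

(ii) Cut off $G$, respectively $a$, in $x'$ and extend smoothly to $x_d<0$. This gives admissible $G_k\in C_c^\infty(\mathbb R^d)$ with $\|G_k-G\|_\infty+\|\nabla(G_k-G)\|_p\to0$ on $\mathbb H$. By Lemma 2.3, $u[G_k]\to u[G]$ in $W^{1,p}_{\rm loc}(\mathbb H)$.

### 2.3. Results on elliptic systems

Let $\mathbb T$ be a circle and $Z=\mathbb T\times(0,\infty)$, with variables $y=(y_1,t)$. We put $H^k_\beta=e^{\beta t}H^k$. Ellipticity is meant in the sense of Douglis and Nirenberg. Besides the usual interior and Dirichlet estimates, we use three known facts.

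**(E1)** An elliptic system on $\mathbb T\times\mathbb R$ with smooth coefficients independent of $t$ is an isomorphism between the corresponding spaces $H^k_\beta$, for all $\beta$ outside a closed discrete set of *critical* values [14]. By extension and restriction, it is then surjective on $Z$ if no boundary condition is imposed.

**(E2)** If $L$ is such an operator, scalar, real and of second order, and $\beta$ is not critical, then $(L,\operatorname{tr}):H^4_\beta(Z)\to H^2_\beta(Z)\times H^{7/2}(\mathbb T)$ is Fredholm [14].

**(E3)** Consider a $C^{2,\alpha}$ solution, with pressure in $C^{1,\alpha}$, of a smooth nonlinear second-order system with smooth boundary conditions of order at most one. Suppose that the linearization at this solution is elliptic and satisfies the complementing condition at a point of a flat boundary. Then the solution is $C^\infty$ up to the boundary near that point; see [1] and [16, §6.8].

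### 2.4. Periodic layers

The function $v_*=e^{-t}f(y_1)$ is $p$-harmonic if
$$f''=-f\,\frac{(p-1)f^2+(2p-3)f'^2}{f^2+(p-1)f'^2}, \tag{2.6}$$
cf. [20]. The right-hand side is smooth and homogeneous of degree one in $(f,f')\ne0$, and
$$f'^2-ff''=\frac{(p-1)(f^2+f'^2)^2}{f^2+(p-1)f'^2}.$$
So a nonzero orbit winds around the origin. It is closed, because (2.6) is invariant under $y_1\mapsto-y_1$. We fix such an $f$ and let $\mathbb T$ be the circle whose length is its period. Then $|\nabla v_*|\sim e^{-t}$.

We regard fields $V:Z\to\mathbb R^d$ as fields on $\mathbb H$ which depend only on $y_1$ and $y_d=t$. Define
$$\begin{aligned}\mathcal N(V,q)&=\Big(e^{(p-2)t}\operatorname{div}\big[S(DV)-e^{-(p-2)t}qI\big],\ \operatorname{div}V\Big),\\ \mathcal L_V(W,q)&=\Big(e^{(p-2)t}\operatorname{div}\big[e^{-(p-2)t}\big(S'(e^tDV)DW-qI\big)\big],\ \operatorname{div}W\Big).\end{aligned} \tag{2.7}$$
Thus $\mathcal L_V$ is the linearization of $\mathcal N$. Since $d\ge3$, we have $\mathcal N(ve_2,0)=0$ exactly when $v$ is $p$-harmonic. We put $V_*=v_*e_2$ and
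$$\mathcal X_\beta=H^4_\beta(Z)\times H^3_\beta(Z),\qquad \mathcal Y_\beta=H^2_\beta(Z)\times H^3_\beta(Z).$$

The matrix $P_*=e^tDV_*$ is smooth, nowhere zero and independent of $t$. Moreover, $S'(P_*)$ is positive definite on symmetric matrices. So (E1) applies to $\mathcal L_{V_*}$, and to its restriction $L_0$ to fields of the form $ve_2$. We fix $\beta_0<-1$ which is critical for neither operator.

**Lemma 2.8.** *There is an open neighbourhood $\mathcal U$ of $(V_*,0)$ in $(V_*,0)+\mathcal X_{\beta_0}$ on which $\mathcal N$ is a $C^1$ map into $\mathcal Y_{\beta_0}$. For $(V,q)\in\mathcal U$ we have $|DV|\sim e^{-t}$, and $\mathcal L_V:\mathcal X_\beta\to\mathcal Y_\beta$ is onto for every noncritical $\beta\ge\beta_0$.*

*Proof.* For $V=V_*+W$, homogeneity gives
$$e^{(p-2)t}\big(S(DV)-S(DV_*)\big)=\int_0^1S'(P_*+s\,e^tDW)\,ds\;DW .$$
Here $e^tDW$ is small in the algebra $H^3(Z)$. This gives the first two claims. Surjectivity for $\beta=\beta_0$ holds at $V_*$ by (E1), and is an open condition.

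Let $\beta>\beta_0$ and $F\in\mathcal Y_\beta$, and solve $\mathcal L_{V_*}U=F$ in $\mathcal X_\beta$. Since $S'(e^tDV)-S'(P_*)\in H^3_{\beta_0+1}$, the error $F-\mathcal L_VU$ lies in $\mathcal Y_{\beta+\beta_0+1}$. Repeat this with the error, slightly enlarging the new weight if it is critical. After finitely many steps the error lies in $\mathcal Y_{\beta_0}$, where we can solve exactly. ∎

We denote by $\mathcal C(\beta)$ the class of smooth functions of $(x',y)\in\mathbb R^{d-1}\times\overline Z$ which, together with all derivatives, are $O(e^{\beta t})$ uniformly in $x'$ and $y_1$.

**Definition 2.9.** A *layer* is a pair $(V,q)\in\mathcal C(-1)$, independent of $x'$, with $\mathcal N(V,q)=0$, $|DV|\sim e^{-t}$, and the following property.

**(S)** If $\beta'>\beta\ge0$ and $F\in\mathcal C(\beta)$, then $\mathcal L_VU=(F,0)$ has a solution $U\in\mathcal C(\beta')$, with $x'$ as a parameter.

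A *profile* is a function $\gamma(x)=O\,V\big((O^\top x)_1,0\big)$ on $\partial\mathbb H$, where $(V,q)$ is a layer and $O$ is a rotation fixing $e_d$.

By homogeneity, nonzero multiples of profiles are profiles.

**Lemma 2.10.** *Let $(V,q)\in\mathcal U$ satisfy $\mathcal N(V,q)=0$, and let $t_1>0$. Then $V(y_1,t+t_1)$, with the corresponding pressure, is a layer.*

*Proof.* For $k\ge0$ the pair $e^k(V,q)(y_1,t+k)$ is again a zero of $\mathcal N$. On $\mathbb T\times[0,2]$ these pairs are bounded in $C^{2,1/2}\times C^{1,1/2}$, and their symmetric gradients are bounded away from zero. Interior estimates show that all derivatives of $(V,q)$ are $O(e^{-t})$ for $t\ge t_1$.

For (S), extend $F$ from $t\ge t_1$ to $t\ge0$ within $\mathcal C(\beta)$. Choose a noncritical $\beta''\in(\beta,\beta')$. By Lemma 2.8, $\mathcal L_V$ has a bounded linear right inverse $\mathcal Y_{\beta''}\to\mathcal X_{\beta''}$. It commutes with derivatives in $x'$, and interior estimates give the required bounds for $t\ge t_1$. ∎

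## 3. Proof of the main results

We first construct layers which tend to zero although their boundary values lie strictly on one side of a hyperplane through the origin. Then we show that rapidly oscillating copies of them can be added to a datum with little effect on the solution. Repeating this makes the datum small.

### 3.1. Layers with one-sided boundary values

**Proposition 3.1.** *For every $\nu\in\mathbb R^d$ with $\nu'\ne0$ there is a profile $\gamma$ with $\sup\gamma\cdot\nu<-1$.*

*Proof.* After a rotation, $\nu=\nu_1e_1+\nu_de_d$ with $\nu_1\ne0$. We call a field *planar* if it takes values in $\operatorname{span}(e_1,e_d)$, and identify this plane with $\mathbb R^2$.

*Step 1: an antiplane solution with nowhere smooth trace.* By (E2), $\operatorname{tr}(\ker L_0)$ is closed and of finite codimension in $H^{7/2}(\mathbb T)$. It therefore has a finite-dimensional complement $\mathcal F\subset C^\infty(\mathbb T)$. Since $L_0$ is onto, the map
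$$(v,k)\mapsto\big(\mathcal N(ve_2,0),\ \operatorname{tr}(v-v_*)-k\big),\qquad k\in\mathcal F,$$
regarded as a map into $H^2_{\beta_0}\times H^{7/2}(\mathbb T)$, has a surjective derivative at $(v_*,0)$.

Choose a small $b\in C^6(\mathbb T)$ which is not $C^\infty$ on any interval. We obtain a $p$-harmonic $v$ with $(ve_2,0)\in\mathcal U$ and $\operatorname{tr}v-b\in C^\infty(\mathbb T)$. Since $\nabla v\ne0$, the function $v$ is smooth in $Z$ and $C^{5,\alpha}$ up to $t=0$. Put $\mu=|D(ve_2)|^{p-2}$.

The operator $\mathcal L_{ve_2}$ does not couple planar fields with the other components. Its planar part $L$ is therefore surjective for the weight $\beta_0$. With $\pi=e^{-(p-2)t}q$, the equation $L(w,q)=0$ reads
$$\operatorname{div}(\mu Dw-\pi I)=0,\qquad\operatorname{div}w=0. \tag{3.2}$$
We claim that
$$\text{some }(w,q)\in\ker L\subset\mathcal X_{\beta_0}\text{ satisfies }w\cdot\nu>0\text{ on }\{t=0\}. \tag{3.3}$$

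This implies the proposition. Indeed, $\mathcal N^{-1}(0)\cap\mathcal U$ is a $C^1$ manifold by Lemma 2.8. It thus contains solutions $V_\eta=ve_2+\eta w+o(\eta)$, with remainder measured in $H^4_{\beta_0}$. For small $\eta>0$ we have $V_\eta\cdot\nu>0$ on $\{t=0\}$, and hence on $\{t=t_1\}$ for some $t_1>0$. It remains to apply Lemma 2.10 and to multiply by a large negative number.

*Step 2: duality.* Suppose that (3.3) is false. By the Hahn–Banach theorem there is a probability measure $m$ on $\mathbb T$ such that
$$\int_{\mathbb T}w(\cdot,0)\cdot\nu\,dm=0\qquad\text{for all }(w,q)\in\ker L .$$

Let $\phi\in C^\infty(\mathbb T)$ be planar, with $\int\phi_d=0$ in case (1.2). Let $(w_\phi,q_\phi)$ solve (3.2) in $Z_3=\mathbb T\times(0,3)$, with $w_\phi=\phi$ at $t=0$ and $w_\phi=0$ at $t=3$. We normalize the pressure to have mean zero on $\{1<t<2\}$. This solution is of class $C^4\times C^3$ up to the boundary.

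The function $L\big(\theta(t-1)(w_\phi,q_\phi)\big)$ is supported in $\{1\le t\le2\}$. By interior estimates and Korn's inequality, its norm in $\mathcal Y_{\beta_0}$ is at most $c\|Dw_\phi\|_{L^2(\{1/2<t<3\})}$. It has a preimage $(\tilde w,\tilde q)\in\mathcal X_{\beta_0}$ obeying the same bound, and $\theta(t-1)(w_\phi,q_\phi)-(\tilde w,\tilde q)\in\ker L$. Hence
$$\Big|\int\phi\cdot\nu\,dm\Big|=\Big|\int\tilde w(\cdot,0)\cdot\nu\,dm\Big|\le c\,\|Dw_\phi\|_{L^2(\{1/2<t<3\})}.$$
So there is $F\in L^2(Z_3)$, vanishing for $t<\frac12$, such that $\int\phi\cdot\nu\,dm=\int F\cdot Dw_\phi$ for all these $\phi$.

Let $z\in W^{1,2}_0(Z_3)$ be the admissible planar field with $\int\mu Dz\cdot D\psi=\int F\cdot D\psi$ for all admissible planar $\psi\in W_0^{1,2}(Z_3)$. For $t<\frac12$ it solves (3.2) with some pressure $\varpi$, and $(z,\varpi)$ is $C^4\times C^3$ up to $t=0$. Let $\hat\phi$ be a smooth admissible planar extension of $\phi$, supported in $\{t<\frac12\}$. Since $z$ is a test function for the equation of $w_\phi$,
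$$\int\phi\cdot\nu\,dm=\int F\cdot D(w_\phi-\hat\phi)=-\int\mu Dz\cdot D\hat\phi=\int_{\{t=0\}}\phi\cdot(\mu Dz-\varpi I)e_d .$$
After adding a constant to $\varpi$ we conclude that
$$z=0,\qquad(\mu Dz-\varpi I)e_d=\lambda\nu\qquad\text{on }\{t=0\}, \tag{3.4}$$
where $\lambda$ is continuous and $\int\lambda=1$.

*Step 3: the overdetermined problem.* We show that (3.4) forces $v$ to be smooth near a boundary point $y^0$ with $\lambda(y^0)\ne0$. This contradicts the choice of $b$. Such a use of an additional boundary condition is familiar from free boundary problems [11].

Put $\tau=(\nu_d,-\nu_1)$. The triple $(v,z,\varpi)$ solves the system formed by the $p$-Laplace equation for $v$ and by (3.2) for $(z,\varpi)$, where $\mu$ is viewed as a function of $\nabla v$. It satisfies the three boundary conditions
$$z=0,\qquad\tau\cdot(\mu Dz-\varpi I)e_d=0 .$$
We give $v$ and $z$ the order two, and $\varpi$ the order one. The principal symbol of the linearization is block triangular. Its diagonal blocks are a real scalar elliptic symbol and the Lamé or Stokes symbol. So the system is properly elliptic of total order six, and by (E3) it suffices to check the complementing condition at $y^0$.

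Freeze the coefficients at $y^0$, divide by $\mu(y^0)$, and put $E=Dz(y^0)$. Let $(\dot v,\dot z,\dot\varpi)$ be a decaying solution of the homogeneous principal linearized problem. By scaling and conjugation, we may assume that it depends on $y_1$ through $e^{iy_1}$. Then $\dot v=c_0e^{iy_1-\zeta t}$ with $\operatorname{Re}\zeta>0$. The relative variation of $\mu$ is
$$k=c_1e^{iy_1-\zeta t},\qquad c_1=c_0\,(p-2)\,\frac{i\partial_1v-\zeta\,\partial_tv}{|\nabla v|^2}(y^0).$$
Since $p\neq2$ and $\operatorname{Re}\zeta>0$, the constant $c_1$ vanishes only if $c_0$ does. With $\dot T=D\dot z-\dot\varpi I+kE$, the remaining equations are
$$\operatorname{div}\dot T=0,\quad\operatorname{div}\dot z=0\quad\text{for }t>0,\qquad\dot z=0,\quad\tau\cdot\dot Te_d=0\quad\text{for }t=0 .$$

Let $\xi=(-i,-1)$, and put
$$Y=\big(\tau+\kappa(\tau\cdot\xi)\,t\,\xi\big)e^{-iy_1-t},\qquad\kappa=\tfrac13\ \text{ for (1.1)},\qquad\kappa=1\ \text{ for (1.2)}.$$
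Since $\xi\cdot\xi=0$,
$$\operatorname{div}Y=(1-\kappa)(\tau\cdot\xi)e^{-iy_1-t},\qquad2\operatorname{div}DY=(1-3\kappa)(\tau\cdot\xi)\nabla e^{-iy_1-t}.$$
Thus $Y$ solves the homogeneous Lamé or Stokes system, and is parallel to $\tau$ at $t=0$. Integration by parts over $(0,2\pi)\times(0,\infty)$ gives both $\int\dot T\cdot DY=0$ and $\int(D\dot z-\dot\varpi I)\cdot DY=0$. Hence $\int kE\cdot DY=0$. Evaluating this integral, we get $c_1J=0$, where
$$J=(1+\zeta)\big(\tau\cdot E\xi+\kappa(\tau\cdot\xi)\,\xi\cdot Ee_d\big)+\kappa(\tau\cdot\xi)\,\xi\cdot E\xi. \tag{3.5}$$
Write $n=\tau\cdot\xi=\nu_1-i\nu_d$. By (3.4), $E$ is determined up to a nonzero factor, which we drop.

For (1.1) we have $E=\begin{pmatrix}0&\nu_1\\ \nu_1&\nu_d\end{pmatrix}$. Then $\tau\cdot E\xi=i\nu_1^2$, $\ \xi\cdot Ee_d=-in$ and $\xi\cdot E\xi=i(n+\nu_1)$. Consequently
$$J=\tfrac i3(a_1\zeta+a_0),\qquad a_1=2\nu_1^2+\nu_d^2+2i\nu_1\nu_d,\qquad a_0=4\nu_1^2-i\nu_1\nu_d .$$
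This is not zero, because
$$\operatorname{Re}\big[(a_1\zeta+a_0)\overline{a_1}\big]=|a_1|^2\operatorname{Re}\zeta+8\nu_1^4+2\nu_1^2\nu_d^2>0 .$$

For (1.2) we have $E=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, since $\operatorname{tr}E=0$ and $\nu_1\ne0$. Then $\tau\cdot E\xi=i\bar n$, $\ \xi\cdot Ee_d=-i$ and $\xi\cdot E\xi=2i$. Consequently $J=2i\nu_1-2\nu_d\zeta\ne0$.

In both cases $c_1=0$, so $\dot v=0$. The energy identity then gives $\dot z=0$, and hence $\dot\varpi=0$. The complementing condition holds, and (3.3) is proved. ∎

### 3.2. Adding a layer to a solution

**Proposition 3.6.** *Let $G\in\mathcal D$ and let $\gamma$ be a profile. Let $\chi\in C^\infty(\mathbb R^{d-1})$ satisfy $\chi\sim\omega$ and $|\nabla^k\chi|\le c_k\,\omega$ for all $k$. Then there are $G_\varepsilon\in\mathcal D$ such that, as $\varepsilon\to0$,*
$$\sup_{\partial\mathbb H}\big|G_\varepsilon-G-\chi\,\gamma(\cdot/\varepsilon)\big|\to0,\qquad u[G_\varepsilon]\to u[G]\ \text{ in }W^{1,p}_{\rm loc}(\mathbb H).$$

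*Proof.* After a rotation, $\gamma$ is the trace of a layer $(V_0,q_0)$. By Remark 2.5 we may assume that $G$ is affine in $x_d$ for $x_d\le1$. Fix
$$\sigma=\frac{\min(1,p-1)}{4p},\qquad\text{an integer }K\ge\frac{2p}\sigma,\qquad\alpha_j=j+(2j-1)\frac\sigma4\quad(j\ge1).$$
Note that $\alpha_i+\alpha_j=\alpha_{i+j}-\sigma/4$. Functions of $(x',y)$ are evaluated at $y=(y_1,t)=(x_1,x_d)/\varepsilon$. Constants do not depend on $\varepsilon$.

*Step 1: the expansion.* We construct $(V_j,q_j)\in\mathcal C(\alpha_j-1)$ for $1\le j\le K$, and put
$$B=\chi\sum_{j=0}^K\varepsilon^jV_j\ \text{ for (1.1)},\qquad B=\varepsilon\operatorname{Curl}\Big(\chi\sum_{j=0}^K\varepsilon^jA_j\Big)\ \text{ for (1.2)}. \tag{3.7}$$

In case (1.2), $A_j$ is a potential with $\operatorname{Curl}_yA_j=V_j$. We take $A_0=-\int_t^\infty V_0'$. For $j\ge1$ the field $V_j$ will be solenoidal in $y$, so the mean of $V_{j,d}$ over $\mathbb T$ does not depend on $t$. We subtract this mean, which does not change $\mathcal L_{V_0}(V_j,q_j)$, and take
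$$A_j=\int_0^tV_j'(x',y_1,s)\,ds-e_1\int_0^{y_1}V_{j,d}(x',s,0)\,ds\ \in\mathcal C(\alpha_j-1).$$

In both cases we have, for $x_d\le1$,
$$D(G+B)=\frac{\chi e^{-t}}\varepsilon\sum_{j=0}^{K+2}\varepsilon^jP_j,\qquad P_0=e^tDV_0 .$$
For $j\ge1$, and with $V_j=0$ for $j>K$, the difference $P_j-e^tD_yV_j$ depends only on $G$, $\chi$ and $V_0,\dots,V_{j-1}$. It belongs to $\mathcal C(\alpha_j-\sigma/4)$, because $G$ contributes $O(e^t)$ to $P_1$ and $O(te^t)$ to $P_2$. Define
$$T=\Big(\frac{\chi e^{-t}}\varepsilon\Big)^{p-1}\Big[S\Big(\sum_j\varepsilon^jP_j\Big)-e^t\sum_{j=0}^K\varepsilon^jq_j\,I\Big].$$
This differs from $S(D(G+B))$ only by a pressure.

Expand $\varepsilon(\varepsilon/\chi)^{p-1}e^{(p-2)t}\operatorname{div}T$ in powers of $\varepsilon$, with $x'$ and $y$ as independent variables. The coefficient of $\varepsilon^0$ vanishes because $\mathcal N(V_0,q_0)=0$. The coefficient of $\varepsilon^j$ in $S(\sum\varepsilon^iP_i)$ is $S'(P_0)P_j$ plus multiples of terms
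$$S^{(k)}(P_0)[P_{i_1},\dots,P_{i_k}]\in\mathcal C(\alpha_j-\sigma/4),\qquad k\ge2,\quad i_1+\dots+i_k=j .$$
Hence the coefficient of $\varepsilon^j$ in our expansion is the first component of $\mathcal L_{V_0}(V_j,q_j)$ minus a function $F_j\in\mathcal C(\alpha_j-1-\sigma/4)$, which is determined by the previous terms. By (S) we can solve
$$\mathcal L_{V_0}(V_j,q_j)=(F_j,0)$$
in $\mathcal C(\alpha_j-1)$, successively for $j=1,\dots,K$.

Put $t_\varepsilon=(1-\sigma)|\log\varepsilon|$. For $t\le t_\varepsilon+1$ we have $\varepsilon^je^{\alpha_jt}\le c\,\varepsilon^{j\sigma/2}$. In this region $\sum\varepsilon^jP_j$ stays close to $P_0$, and $|P_0|\sim1$. Taylor's formula gives there
$$|T|\le c\Big(\frac{\omega e^{-t}}\varepsilon\Big)^{p-1},\qquad|\operatorname{div}T|\le c\,\omega^{p-1}\varepsilon^{-p+(K+1)\sigma/2}\le c\,\omega^{p-1}. \tag{3.8}$$

*Step 2: truncation.* Let $\hat B$ be obtained by multiplying the sum in (3.7) by $\theta(t-t_\varepsilon)$. Then $\hat B\in\mathcal D$. It equals $B$ for $t\le t_\varepsilon$ and vanishes for $x_d\ge\ell:=\varepsilon(t_\varepsilon+1)$. Moreover,
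$$|D\hat B|\le c\,\omega e^{-t}/\varepsilon\ \text{ in }\mathbb H,\qquad\hat B=\chi\,\gamma(\cdot/\varepsilon)+O(\varepsilon)\ \text{ on }\partial\mathbb H. \tag{3.9}$$
Put $G_\varepsilon=G+\hat B$, $u=u[G]$ and $\tilde u=u^\ell+\hat B$. Then $\tilde u\in G_\varepsilon+X_0$, and $\|D\tilde u\|_p\le c\,\varepsilon^{-1/p'}$. Also $\tilde u=G+\hat B$ for $x_d\le\ell$.

*Step 3: the residual.* With $\theta_1=\theta(t-t_\varepsilon+1)$ we write
$$S(D\tilde u)=\theta_1S(D\tilde u)+\big[(1-\theta_1)S(D\tilde u)-S(Du^\ell)\big]+\big[S(Du^\ell)-S(Du)\big]+S(Du),$$
and test with $D\varphi$, where $\varphi\in X_0$. The last term gives zero.

The first term gives $-\int\operatorname{div}(\theta_1T)\cdot\varphi$. Since $e^{-t_\varepsilon}/\varepsilon=\varepsilon^{-\sigma}$, (3.8) yields
$$x_d\,|\operatorname{div}(\theta_1T)|\le c\,|\log\varepsilon|\,(\omega\,\varepsilon^{-\sigma})^{p-1}\,\mathbf 1_{\{x_d<\ell\}} .$$
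By (3.9), the second term is bounded pointwise by the same expression. Using (2.2), we find that the hypothesis of Lemma 2.3 holds with
$$\rho=c\,\varepsilon^{(1-2\sigma p)/p'}+\|S(Du^\ell)-S(Du)\|_{p'} .$$

If $p>2$, then $\rho\to0$ by Lemma 2.4. If $p<2$, the same lemma gives $\rho\le c\,\varepsilon^{(1-2\sigma p)/p'}$, and so
$$\rho\,\|D\tilde u\|_p^{2-p}\le c\,\varepsilon^{(p-1-2\sigma p)/p'}\to0 .$$
In both cases $u[G_\varepsilon]-\tilde u\to0$ in $X_0$. Finally, $\tilde u\to u$ in $W^{1,p}_{\rm loc}(\mathbb H)$. ∎

### 3.3. Reduction of the boundary values

Proposition 3.1 provides no profile for vertical $\nu$. We therefore reduce the datum along a family of ellipsoids that need not shrink near their poles.

*Proof of Theorem 1.6.* For $z\in\mathbb R^d$ put $Q_\lambda(z)=|z'|^2+\lambda(z_d^2-1)$. Let $\mathcal R_\lambda$ be the closure in $W^{1,p}_{\rm loc}(\mathbb H)$ of
$$\Big\{u[G]:\ G\in\mathcal D,\ \sup_{\partial\mathbb H}Q_\lambda(G)<1\Big\}.$$
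We claim that $\mathcal R_M\subset\mathcal R_1$ for every $M>1$.

Consider the compact set $N=\{\nu:|\nu'|\ge1,\ |\nu|\le4M\}$. By Proposition 3.1 there are finitely many profiles $\gamma_i$ and functions $0\le\psi_i\in C_c^\infty(\mathbb R^d)$ such that
$$\sum_i\psi_i\ge1\ \text{ on }N,\qquad\gamma_i\cdot\nu\le-1\ \text{ for all }\nu\in\operatorname{spt}\psi_i .$$
In particular $0\notin\operatorname{spt}\psi_i$.

Let $1\le\lambda\le M$, and let $G\in\mathcal D$ have trace $g$ with $\sup Q_\lambda(g)<1$. Put $\nu=\nabla Q_\lambda(g)=2(g',\lambda g_d)$. Then $|\nu|\le4M$, so $\nu\in N$ wherever $|g'|\ge\frac12$. The functions $\psi_i(\nu)$ are smooth and compactly supported on $\partial\mathbb H$. For $s>0$ and arbitrary $\varepsilon_i>0$, put
$$k=s\sum_i\psi_i(\nu)\,\gamma_i(\cdot/\varepsilon_i),\qquad\Psi=\sum_i\psi_i(\nu).$$
Then $\nu\cdot k\le-s\Psi$, $\ |k|\le cs\Psi$ and $\Psi\le c$. We can thus fix $s>0$, independent of $\lambda$, $G$ and the $\varepsilon_i$, such that $|k|\le\frac14$ and
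$$Q_\lambda(g+k)\le Q_\lambda(g)+\nu\cdot k+M|k|^2\le Q_\lambda(g)-\tfrac s2\Psi .$$

Let $\lambda'=\max(1,\lambda-s/2)$. Where $|g'|\ge\frac12$ we have $\Psi\ge1$, and hence
$$Q_{\lambda'}(g+k)\le Q_\lambda(g+k)+\tfrac s2\le Q_\lambda(g).$$
Where $|g'|<\frac12$, the number $Q_{\lambda'}(g+k)$ is a convex combination of $Q_\lambda(g+k)\le Q_\lambda(g)$ and $|g'+k'|^2\le\frac9{16}$. Therefore
$$\sup Q_{\lambda'}(g+k)\le\max\big(\sup Q_\lambda(g),\tfrac9{16}\big)<1, \tag{3.10}$$
uniformly in the $\varepsilon_i$.

Now apply Proposition 3.6 once for each $i$, with $\gamma=\gamma_i$ and $\chi=s\psi_i(\nu)+\eta\omega$. Here $\eta>0$ is small, and each $\varepsilon_i$ is chosen after the preceding ones. We obtain $\tilde G\in\mathcal D$ whose trace is uniformly as close to $g+k$ as we wish, and with $u[\tilde G]$ as close to $u[G]$ as we wish. By (3.10), $u[G]\in\mathcal R_{\lambda'}$. Thus $\mathcal R_\lambda\subset\mathcal R_{\lambda'}$, and finitely many such steps prove the claim.

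The datum $h$ is the trace of $H=\operatorname{Curl}(\theta(x_d-1)\,x_d\,h')\in\mathcal D$. For $j\in\mathbb N$ we have $\sup Q_M(jh)<1$ if $M$ is large, because $h_d=0$. Hence $j\,u[H]=u[jH]\in\mathcal R_1$. Since $Q_1(z)<1$ means $|z|<\sqrt2$, the solution $u[H]$ is a limit of solutions with data bounded by $\sqrt2/j$. By Remark 2.5 (ii), these data can be taken to be traces of admissible fields in $C_c^\infty(\mathbb R^d)$. ∎

Since $\|u[H]\|_\infty\ge\|h\|_\infty$ and $h$ is arbitrary, we have in particular the following. For all $\eta,M>0$ there is an admissible $G\in C_c^\infty(\mathbb R^d)$ with
$$\sup_{\partial\mathbb H}|G|<\eta,\qquad\|u[G]\|_{L^\infty(\mathbb H)}>M. \tag{3.11}$$

### 3.4. Passage to bounded domains

From now on $\delta\ge0$ is arbitrary and $\Omega$ is a bounded $C^1$ domain. The symbol $u[G]$ still denotes the half-space solution for $\delta=0$.

**Lemma 3.12.** *Let $0\in\partial\Omega$ have inner normal $e_d$, and let $u_0$ be a weak solution in $\Omega$ with*
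$$r^{p-d}\int_{\Omega\cap B_r}|\nabla u_0|^p\to0\qquad\text{as }r\to0. \tag{3.13}$$
*Let $G\in C_c^\infty(\mathbb R^d)$ be admissible, and let $u_r$ be the weak solution with the boundary values of $u_0+G(\cdot/r)$. Then $w_r:=(u_r-u_0)(r\,\cdot)$ converges to $u[G]$ weakly in $W^{1,p}_{\rm loc}(\mathbb H)$ as $r\to0$.*

*Proof.* Put $\Omega_r=r^{-1}\Omega$ and $P_r=r\,(Du_0)(r\,\cdot)$. By (3.13), $\|P_r\|_{L^p(\Omega_r\cap B_R)}\to0$ for every $R$. Since $u_0$ is a solution, $w_r$ minimizes
$$I_r(w)=\int_{\Omega_r}\Phi_{r\delta}(P_r+Dw\,|\,P_r)$$
among admissible $w\in G+W_0^{1,p}(\Omega_r)$. For admissible $\varphi\in C_c^\infty(\mathbb H)$ we have $I_r(G+\varphi)\to\int_{\mathbb H}\Phi_0(D(G+\varphi))$. By density,
$$\limsup_{r\to0}I_r(w_r)\le\int_{\mathbb H}\Phi_0(Du[G]). \tag{3.14}$$

The integrand of $I_r$ is nonnegative, and bounded below by $c^{-1}|Dw|^p-c(|P_r|+r\delta)^p$. Extend $w_r-G$ by zero. For fixed $R$ and small $r$ it vanishes on $B_{R/4}(-Re_d/2)$. Korn's inequality therefore bounds $\limsup_{r\to0}\|\nabla(w_r-G)\|_{L^p(B_R)}$ independently of $R$.

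Hence every sequence $r\to0$ has a subsequence along which $w_r$ converges weakly, locally in $\mathbb H$, to some $w\in G+X_0$. On compact subsets of $\mathbb H$, the integrand of $I_r(w_r)$ differs from $\Phi_0(Dw_r)$ by a function tending to zero in $L^1$. By lower semicontinuity and (3.14), $w$ is a minimizer. So $w=u[G]$. ∎

*Proof of Theorem 1.4.* (i) Fix a boundary point and choose coordinates as in Lemma 3.12. Take $u_0=0$ and $G$ as in (3.11). Since $\partial\Omega_r$ converges locally to $\partial\mathbb H$, we have $\sup_{\partial\Omega}|G(\cdot/r)|<\eta$ for small $r$. By Lemma 3.12, $\|u_r\|_{L^\infty(\Omega)}>M$ for small $r$.

(ii) Let $\mathcal B$ be the Banach space $C(\partial\Omega)\cap W^{1-1/p,p}(\partial\Omega)$, restricted to data of zero flux for (1.2). The solution $u_g\in W^{1,p}(\Omega)$ depends continuously on $g\in\mathcal B$. For $M\in\mathbb N$ and an open ball $U$ centred on $\partial\Omega$, the set
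$$\mathcal B_{U,M}=\{g\in\mathcal B:\ |u_g|\le M\text{ a.e. in }U\cap\Omega\}$$
is therefore closed. By Baire's theorem, applied to a countable family of balls, it suffices to show that it has empty interior.

Suppose that it contains a ball of radius $2\eta$ about some $g_0$, and put $u_0=u_{g_0}$. Since $|\nabla u_0|^p$ is integrable, the condition corresponding to (3.13) fails only on a set of centres of zero $\mathcal H^{d-p}$-measure. It thus holds at some point of $U\cap\partial\Omega$, which we take as the origin, with inner normal $e_d$.

Choose $G$ as in (3.11), with $2M$ in place of $M$. Since $p<d$, we have $\|G(\cdot/r)\|_{W^{1,p}(\Omega)}\to0$. Hence $g_0+G(\cdot/r)\in\mathcal B_{U,M}$ for small $r$, and $|w_r|\le2M$ on $r^{-1}(U\cap\Omega)$. Lemma 3.12 gives $|u[G]|\le2M$ in $\mathbb H$, which contradicts the choice of $G$. ∎

*Proof of Corollary 1.5.* The negative statements are contained in Theorem 1.4. For $p=2$ both positive statements are the linear maximum modulus theorem [7, 12, 15]. For $p>d$, boundedness follows from Sobolev's embedding.

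Let $p=d$. The inequalities of Caccioppoli and Korn, together with Gehring's lemma, give the usual interior reverse Hölder inequality for $\delta+|\nabla u|$, with an exponent larger than $d$; cf. [5, 8]. Let $x\in\Omega$ and $2r=\operatorname{dist}(x,\partial\Omega)$. Morrey's inequality yields
$$\operatorname*{osc}_{B_{r/2}(x)}u\le c\,\big\|\delta+|\nabla u|\big\|_{L^d(B_r(x))}.$$
By the Poincaré and trace inequalities, the mean of $u$ over $B_{r/2}(x)$ differs from the mean of $g$ over $\partial\Omega\cap B_{4r}(x)$ by at most $c\|\nabla u\|_{L^d(\Omega)}$. Therefore
$$\|u\|_{L^\infty(\Omega)}\le\|g\|_{L^\infty(\partial\Omega)}+c\,\big\|\delta+|\nabla u|\big\|_{L^d(\Omega)}<\infty. \qquad\blacksquare$$
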